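\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Reg}{\mathsf{Reg}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\title{A discriminator perspective of swap regret for convex losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
Swap regret is the notion of regret that leads to correlated equilibria. For online convex optimization, its optimal growth in the horizon $T$ was recently found for one-dimensional actions. We determine the minimax exponent in every fixed dimension $d$. The swap regret is $T^{d/(d+1)+o(1)}$ for convex Lipschitz losses and $T^{(d+1)/(d+3)+o(1)}$ for convex smooth losses. This improves the known exponents $(d+1)/(d+2)$ and $(d+2)/(d+4)$, which we show to be optimal when convexity is dropped. Convexity therefore saves exactly one dimension, and the same holds for all intermediate H\"older classes. Two steps of the proofs parallel the analysis of Vanilla GANs. We regard the swap function as a discriminator and compare its objective with a linear functional plus a quadratic penalty. The upper bounds hold for adaptive adversaries and the lower bounds for oblivious ones.
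\end{minipage}
\end{center}

\section{Introduction}

In \textit{online convex optimization} a learner repeatedly selects an action $a_t$ from a convex body $K\subset\R^d$ and then observes a convex loss function $f_t$. For Lipschitz losses, the regret against the best fixed action is of order $\sqrt T$ after $T$ rounds \citep{Zinkevich}. In general-sum games this benchmark is often too weak. Convergence to correlated equilibria is instead governed by the \textit{swap regret}
\begin{equation}\label{eq:swap}
\sup_{\pi\colon K\to K}\ \sum_{t=1}^T\big(f_t(a_t)-f_t(\pi(a_t))\big),
\end{equation}
where every action may be replaced by a different one in hindsight \citep{FosterVohra,BlumMansour,StoltzLugosi}.

\citet{FullSwap} bounded the swap regret, up to logarithmic factors, by $T^{(d+1)/(d+2)}$ for Lipschitz losses and by $T^{(d+2)/(d+4)}$ for smooth losses. Neither bound uses convexity. Their Question~1 asks whether convexity permits the rate $\sqrt T$ for $d=1$, and \citet{HSW} confirmed this. To our knowledge, the optimal exponent for convex losses has remained open for every $d\ge2$.

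This problem has a parallel in Generative Adversarial Networks. \citet[Theorem 3.1]{KT} expand the logarithmic objective of a Vanilla GAN to second order and obtain a Wasserstein objective with an $L^2$-penalty on the discriminator. By shrinking the discriminator until the linear term dominates the penalty, they then bound the GAN objective from below by a squared Wasserstein distance \citep[Theorem 3.2]{KT}. The function $\pi$ in \eqref{eq:swap} acts as a discriminator, too: it searches the record of play for evidence against the learner. Both steps turn out to have a counterpart for swap regret.

\paragraph{Our contribution.}
We determine the minimax exponent of the swap regret for convex losses of any H\"older regularity $\beta\in[1,2]$, on any convex body and in any fixed dimension. The optimal regret per round is
\[
T^{-\beta/(2\beta+d-1)+o(1)}.
\]
Without convexity the same formula holds with $d$ in place of $d-1$. For the cumulative regret and $d\ge2$, the exponents compare as follows.
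\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
Losses & Upper bound of \citet{FullSwap} & Minimax exponent\\\hline
convex and Lipschitz & $(d+1)/(d+2)$ & $d/(d+1)$\\
convex and smooth & $(d+2)/(d+4)$ & $(d+1)/(d+3)$\\
Lipschitz & $(d+1)/(d+2)$ & $(d+1)/(d+2)$\\
smooth & $(d+2)/(d+4)$ & $(d+2)/(d+4)$
\end{tabular}
\end{center}

For the upper bound, each action receives its own discriminator and its own penalty weight. The lower bound is the main difficulty, because a learner can reuse an old action in order to cancel the regret accumulated on it. We construct convex losses for which such cancellations fail with a probability of order $T^{-o(1)}$.

\paragraph{Related work.}
For $N$ actions, \citet{BlumMansour} obtain swap regret of order $\sqrt{NT\log N}$ by running one learning algorithm per action, and we retain this architecture. Lower bounds for finite action sets are due to \citet{BlumMansour}, \citet{Ito}, \citet{DDFG} and \citet{PengRubinstein}. They assign losses to the actions freely, which convexity in a fixed dimension does not allow. The last two papers also give algorithms whose horizon is exponential in the inverse accuracy. Related results for calibration in growing dimension can be found in \citet{Peng}, \citet{FGMS} and \citet{FishelsonMohri}. For restricted classes of swap functions, such as linear maps, see \citet{Anagnostides}.

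The closest predecessors are \citet{FullSwap} and \citet{HSW}. The simultaneous use of discretizations at all dyadic scales is the multi-scale binning of the latter work, and our upper bound extends it to higher dimensions. We further use second-order bounds for exponential weights \citep{CMS}, the separation argument of \citet{Blackwell} and the projected nets of \citet{Dudley} and \citet{BronshteinIvanov}.

Our lower bound distinguishes learners that follow the current optimum, and thus suffer from noise, from learners that do not. This dichotomy and the use of early stopping come from lower bounds for calibration, see \citet{QiaoValiant} and \citet{Collina}. Randomly skipped parts of a tree appear in \citet{PengRubinstein}.

\paragraph{Outline.}
Section~\ref{sec:setting} fixes the setting and states the main theorem. Section~\ref{sec:penalty} relates the swap regret to penalized discriminators. The upper bound for convex losses is derived in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:nonconvex} treats non-convex losses, and Section~\ref{sec:discussion} discusses limitations. The proofs are collected in Appendix~\ref{sec:proofs}.

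\section{The minimax swap regret}\label{sec:setting}

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm and $v_+=\max(v,0)$. A convex body is a compact convex set with nonempty interior. Constants $c,C>0$ depend only on $K$ and $\beta$ and may change from line to line.

Let $\mathcal H^1(K)$ be the set of $1$-Lipschitz functions $f\colon K\to\R$. For $\beta\in(1,2]$ let $\mathcal H^\beta(K)$ consist of the continuously differentiable $f\in\mathcal H^1(K)$ with
\[
|\nabla f(a)-\nabla f(b)|\le|a-b|^{\beta-1},\qquad a,b\in K.
\]
The convex members of $\mathcal H^\beta(K)$ form the class $\mathcal C^\beta(K)$. Both classes are convex sets of functions.

In round $t$ the learner chooses a finitely supported probability measure $\mu_t$ on $K$, based on $f_1,\dots,f_{t-1}$ and on private randomness. The adversary chooses $f_t$ from a class $\mathcal F$. It knows the learner's algorithm and the past, but not the randomness of the current round. It is called \textit{oblivious} if the whole loss sequence is drawn in advance. The swap regret is
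\begin{equation}\label{eq:reg}
\Reg_T\coloneqq\sum_{a}\Reg_T(a),\qquad \Reg_T(a)\coloneqq\sup_{b\in K}\sum_{t=1}^T\mu_t(a)\big(f_t(a)-f_t(b)\big)\ge0.
\end{equation}
Random point masses $\mu_t$ give \eqref{eq:swap}, while deterministic measures $\mu_t$ give the full swap regret of \citet{FullSwap}. All our bounds hold for either convention. We set
\[
\mathsf R_T(\mathcal F)\coloneqq\inf_{\text{learner}}\ \sup_{\text{adversary}}\E[\Reg_T].
\]
Translating or dilating $K$ changes this quantity by at most a constant factor, since the losses can be rescaled accordingly.

\begin{theorem}\label{thm:main}
Let $K\subset\R^d$ be a convex body and $\beta\in[1,2]$. Put $m=d-1$ if $\mathcal F=\mathcal C^\beta(K)$ and $m=d$ if $\mathcal F=\mathcal H^\beta(K)$. Then, for all $T\ge3$,
\[
c\,e^{-C\sqrt{\log T}\,\log\log T}\;T^{\frac{m+\beta}{m+2\beta}}\ \le\ \mathsf R_T(\mathcal F)\ \le\ C\,T^{\frac{m+\beta}{m+2\beta}}\log T.
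\]
The lower bound is attained by an oblivious adversary.
\end{theorem}

In particular, an average swap regret of $\varepsilon$ against convex Lipschitz losses requires $\varepsilon^{-(d+1)+o(1)}$ rounds, and this many rounds suffice.

\section{From swap regret to penalized discriminators and back}\label{sec:penalty}

We call the point $b$ in \eqref{eq:reg}, or a distribution of such points, the \textit{discriminator} of the action $a$. To bound the regret from above, we replace the supremum by a logarithmic soft maximum. Its increments are controlled by the following expansion.

\begin{lemma}\label{lem:expansion}
Let $\diam K=1$, $f\in\mathcal H^1(K)$, $a\in K$, $r\in(0,1]$ and $w\in[0,1]$. Every probability measure $\pi$ on $K$ satisfies
\[
\frac1r\log\E_{b\sim\pi}\big[e^{rw(f(a)-f(b))}\big]\le w\,\E_{b\sim\pi}\big[f(a)-f(b)+r|a-b|^2\big].
\]
\end{lemma}

Here the quadratic penalty is charged to the learner. Bounding it by $r$ leads to the previously known rates. We keep it, because a convex loss that grows away from its minimizer can absorb it.

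In the opposite direction, suppose that $f_t(a+\theta)\le f_t(a)+\langle\nabla f_t(a),\theta\rangle+\|\theta\|^2$ for all $t$ and some norm $\|\cdot\|$. Then
\begin{equation}\label{eq:back}
\Reg_T(a)\ge\sup_{\theta\in K-a}\Big\{\Big\langle-\sum_{t=1}^T\mu_t(a)\nabla f_t(a),\,\theta\Big\rangle-\|\theta\|^2\sum_{t=1}^T\mu_t(a)\Big\}.
\end{equation}
Now the penalty is charged to the discriminator. Shrinking $\theta$ as in \citet{KT} turns a lower bound for the summed gradients into a lower bound for the regret, at the price of a square. We will choose the norm such that the quantity to be squared is $T^{-o(1)}$. The square then has no effect on the exponent.

\section{Oracle inequality and upper bound}\label{sec:upper}

Throughout this section $\diam K=1$. A finite family $(a_j,r_j)_{j\in J}$ in $K\times(0,1]$ is a \textit{penalized $\varepsilon$-net} for $\mathcal F$ if
\begin{equation}\label{eq:net}
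\min_{j\in J}\ \sup_{b\in K}\big\{f(a_j)-f(b)+r_j|a_j-b|^2\big\}\le\varepsilon\qquad\text{for every }f\in\mathcal F.
\end{equation}
This condition describes an oracle that sees the loss before it acts. The next result shows that a learner can do without the oracle.

\begin{theorem}\label{thm:oracle}
Let $\mathcal F\subset\mathcal H^1(K)$ be a convex set with a penalized $\varepsilon$-net $(a_j,r_j)_{j\in J}$, and let $T\ge3$. There is a learner with deterministic measures $\mu_t$ such that
\[
\Reg_T\le\varepsilon T+1+C\log T\sum_{j\in J}\frac1{r_j}
\]
for all $f_1,\dots,f_T\in\mathcal F$. A learner playing random point masses achieves the same bound in expectation. It also achieves it with probability at least $1-\alpha$ if $3\sqrt{T\log(1/\alpha)}$ is added.
\end{theorem}

The price of a net is thus $\sum_j1/r_j$. To construct cheap nets we first discretize sections of $K$.

\begin{lemma}\label{lem:slice}
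Let $H\subset\R^d$ be an affine subspace of dimension $k$ that meets $K$, and let $h\in(0,1]$. There is a set $P\subset K\cap H$ with at most $Ch^{-k}$ points such that
\[
\min_Pf\le\min_{K\cap H}f+2h^\beta\qquad\text{for all }f\in\mathcal H^\beta(K).
\]
\end{lemma}

Convexity enters through the set of $\varepsilon$-minimizers of the loss. If this set has diameter $\lambda$, it meets one of $O(1/\lambda)$ fixed hyperplanes. Beyond distance $\lambda$ from the minimizer, the loss grows with slope at least $\varepsilon/\lambda$, which permits a penalty weight of the same order. The two powers of $\lambda$ cancel in the price.

\begin{theorem}\label{thm:net}
Let $h\in(0,1]$ and $\varepsilon=h^\beta$. The class $\mathcal C^\beta(K)$ has a penalized $6\varepsilon$-net with
\[
\sum_{j\in J}\frac1{r_j}\le C\,h^{-(d-1)}\,\varepsilon^{-1}\log(8/\varepsilon).
\]
\end{theorem}

\begin{corollary}\label{cor:upper}
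With $m=d-1$, we have for all $T\ge3$
\[
\mathsf R_T(\mathcal C^\beta(K))\le C\,T^{\frac{m+\beta}{m+2\beta}}(\log T)^{\frac{2\beta}{m+2\beta}}.
\]
\end{corollary}

For $d=1$ this is the rate $\widetilde O(\sqrt T)$ of \citet{HSW}.

\section{Lower bound for convex losses}\label{sec:lower}

Let $m\ge1$ and write actions as $a=(x,v)\in\R^m\times\R$. After a translation and a dilation, the convex body $K\subset\R^{m+1}$ satisfies
\[
B\coloneqq[-2,3]^m\times[-2,4]\ \subset\ K\ \subset\ [-D,D]^{m+1}
\]
for some $D\ge4$. Let $L$ be an integer. All statements in this section hold once $L$ exceeds a constant depending on $m$ and $D$. We set
\begin{equation}\label{eq:parameters}
\begin{gathered}
h=2^{-L},\qquad\varepsilon=h^\beta,\qquad\eta=L^{-1/2},\qquad\Lambda=L^{2/\eta},\qquad\Gamma=(2\Lambda+1)^m,\\
\delta=\frac1{4L\Gamma},\qquad n=\big\lfloor(1000\,\Gamma\varepsilon)^{-2}\big\rfloor,\qquad T_0=n2^{mL}.
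\end{gathered}
\end{equation}
Note that $\Lambda^\eta=L^2$. The quantities $\Lambda$, $\Gamma$, $1/\delta$ and $h^{-\eta}$ are at most $e^{C\sqrt L\log L}$, so they are negligible compared with every power of $1/h$.

\paragraph{The losses.}
For $q\in[0,1]^m$ define
\begin{equation}\label{eq:g}
g_q(x,v)\coloneqq\frac\rho h+\frac{(v-u)^2}2-(D+2)u,\qquad\text{where}\quad\rho=\sqrt{|x-q|^2+h^2},\quad u=\rho^\eta.
\end{equation}
The first term attracts $x$ to the target $q$. The second asks the learner to report in $v$ a slowly increasing function of its distance from the target. The third term makes the sum convex.

\begin{lemma}\label{lem:loss}
There are constants $c_0>0$ and $C_1\ge1$ such that the following holds on $K$ for all $q\in[0,1]^m$.
\begin{enumerate}
\item[(i)] We have $h^\eta\le u\le2$, $-\partial_vg_q=u-v$ and $-h\nabla_xg_q=\kappa\,(q-x)/\rho$ with $\kappa=\kappa(q,x,v)\in[1/2,1]$.
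\item[(ii)] If $|\theta|,|s|\le\gamma$ and $(x+h\theta,v+s)\in K$, then
\[
g_q(x,v)-g_q(x+h\theta,v+s)\ge\langle-h\nabla_xg_q(x,v),\theta\rangle+(u-v)s-C_1\gamma^2.
\]
\item[(iii)] The functions $(x,v)\mapsto c_0\big(\varepsilon g_q(x,v)\pm v\big)$ belong to $\mathcal C^\beta(K)$.
\end{enumerate}
\end{lemma}

\paragraph{The adversary.}
Consider the dyadic subcubes $Q$ of $[0,1]^m$ with side length $\ell_Q\ge h$ and center $c_Q$. Those of side length $h$ are called \textit{leaves}. We visit the leaves in depth-first order and spend $n$ rounds on each. Let $q_t$ be the center of the leaf visited in round $t\le T_0$. The rounds with $q_t\in Q$ form an interval $(t_Q^-,t_Q^+]$.

Every cube $Q\ne[0,1]^m$ carries two coins, one attached to time $t_Q^-$ and one to time $t_Q^+$. All coins are independent and show heads with probability $\delta$. If a coin of $Q$ attached to time $t$ shows heads, it cancels all rounds $s>t$ with $|q_s-c_Q|_\infty\le\Lambda\ell_Q$. Put $I_t=0$ if round $t$ is cancelled and $I_t=1$ otherwise. A given round can be cancelled by at most $\Gamma$ cubes on each of $L$ levels, so that
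\begin{equation}\label{eq:active}
\P(I_t=1)\ge1-2L\Gamma\delta=\tfrac12.
\end{equation}
With independent uniform signs $\xi_t\in\{-1,1\}$, the losses are
\begin{equation}\label{eq:adversary}
f_t(x,v)\coloneqq c_0I_t\big(\varepsilon g_{q_t}(x,v)+\xi_tv\big),\qquad t=1,\dots,T_0.
\end{equation}
This adversary is oblivious. The coordinate $v$ serves both to report the distance and to carry the noise, which leaves all remaining $m$ coordinates for the target.

\paragraph{The summed gradients.}
Suppose for now that all $\mu_t$ are supported in a fixed finite set $A\subset K$. Let $A^\circ\coloneqq A\cap([-1,2]^m\times[-1,3])$ be the set of \textit{inner} actions. For $a=(x,v)\in A$ write $w_t(a)\coloneqq I_t\mu_t(a)$, and let $u_t(a)$ be the value of $u$ in \eqref{eq:g} for $q=q_t$. Define
\begin{gather*}
\tau_t(a)\coloneqq-h\sum_{s\le t}w_s(a)\nabla_xg_{q_s}(a),\qquad M_t(a)\coloneqq\sum_{s\le t}w_s(a)\xi_s,\\
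\nu_t(a)\coloneqq\sum_{s\le t}w_s(a)\big(u_s(a)-v\big)-\frac{M_t(a)}\varepsilon.
\end{gather*}
Up to scaling, $(\tau_{T_0},\nu_{T_0})$ is the summed gradient in \eqref{eq:back}. The expected weight of $a$ and the expected size of this gradient are
\[
W(a)\coloneqq\E\sum_{t\le T_0}w_t(a),\qquad\Delta(a)\coloneqq\E\big[|\tau_{T_0}(a)|+|\nu_{T_0}(a)|\big].
\]
The central step is that an action with a small summed gradient is mostly played close to the target.

\begin{lemma}\label{lem:close}
Every $a\in A^\circ$ satisfies
\[
\E\sum_{t\le T_0}w_t(a)u_t(a)\le8h^\eta\,W(a)+\frac{4L^2}\delta\,\Delta(a).
\]
\end{lemma}

The mechanism is as follows. Playing $a$ while the target lies in a small cube at distance $\ell$ moves $\tau_t(a)$ in one direction. If a coin of that cube shows heads, only targets at distance of order $\Lambda\ell$ or more remain to undo this. They move $\nu_t(a)$ upwards at a rate of order at least $L^2\ell^\eta$. The factor $L^2$ outweighs the number of cubes that have to be considered, which is $O(L)$.

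Staying close to the target requires many different actions, and each of them collects noise.

\begin{lemma}\label{lem:noise}
Let $\omega_t$ be the sum of $w_t(a)$ over all $a=(x,v)\in A^\circ$ with $|x-q_t|\le\Lambda h$. If $\sum_{t\le T_0}\E[\omega_t]\ge T_0/4$, then
\[
\sum_{a\in A^\circ}\E|M_{T_0}(a)|>4\varepsilon T_0.
\]
\end{lemma}

Together, the two lemmas show that the summed gradients cannot all be small. A discriminator that moves $x/h$ and $v$ by at most
\[
\gamma\coloneqq\frac{\delta h^\eta}{4C_1L^2}
\]
converts this into regret. For later use, we record that few values of the last coordinate are needed. Let $B_\gamma\coloneqq\{(x,v)\in B\colon v\in\frac\gamma2\mathbb Z\}$, and define $\Reg_T^\gamma\le\Reg_T$ by restricting the supremum in \eqref{eq:reg} to $b\in B_\gamma\cup\{a\}$.

\begin{theorem}\label{thm:lower}
Against the adversary \eqref{eq:adversary}, every learner satisfies
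\[
\E[\Reg^\gamma_{T_0}]\ge c_0\gamma^2\varepsilon T_0-1.
\]
\end{theorem}

Up to negligible factors, $T_0$ equals $h^{-(m+2\beta)}$ and $\varepsilon T_0$ equals $h^{-(m+\beta)}$. This gives the exponent of Corollary~\ref{cor:upper}.

\section{Non-convex losses}\label{sec:nonconvex}

Without convexity, Lemma~\ref{lem:slice} with $H=\R^d$ provides a penalized net of price $Ch^{-d}\varepsilon^{-1}$. For $\beta\in\{1,2\}$, Theorem~\ref{thm:oracle} then recovers the rates of \citet{FullSwap}.

To see that they are optimal, we apply Theorem~\ref{thm:lower} with $m=d$. The set $B_\gamma$ consists of only $O(1/\gamma)$ slices of dimension $d$, so a $d$-dimensional body can be folded through all of them.

\begin{lemma}\label{lem:fold}
Let $K\subset\R^d$ be a convex body containing $[-3,5]^d$. There is a constant $D\ge4$ such that for every $\gamma\in(0,1]$ there is a map $\Psi\colon K\to[-D,D]^{d+1}$ with $B_\gamma\subset\Psi(K)$ and
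\[
c\gamma^2f\circ\Psi\in\mathcal H^\beta(K)\qquad\text{for all }f\in\mathcal H^\beta([-D,D]^{d+1}).
\]
\end{lemma}

The factor $\gamma^2$ is negligible. Non-convex losses in dimension $d$ thus have the same minimax exponent as convex losses in dimension $d+1$.

\section{Discussion and limitations}\label{sec:discussion}

For external regret, convexity removes the dimension from the bound altogether. For swap regret it removes one dimension from the exponent. The rate $\sqrt T$ on an interval arises because the effective dimension is then zero. Already in the plane the minimax regret is $T^{2/3+o(1)}$ for convex Lipschitz losses and $T^{3/5+o(1)}$ for convex smooth losses.

The two sides of Theorem~\ref{thm:main} differ by a subpolynomial factor. It comes from balancing $h^{-\eta}$ against $\Lambda$, and we do not know whether it can be reduced to a power of $\log T$. The constants depend on the dimension, so the theorem does not address the regime where $d$ grows with $T$. We also do not study running times. Our learner solves a convex feasibility problem in each round.

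The losses \eqref{eq:adversary} are neither linear nor uniformly strongly convex, and the optimal exponents for these two classes are not determined here. Finally, the upper bound yields approximate correlated equilibria when all players of a convex game use our learner. The lower bound concerns adversarial losses and does not exclude faster convergence in self-play.

\appendix
\section{Appendix}\label{sec:proofs}

\subsection{Proof for Section~\ref{sec:penalty}}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
The exponent $z=rw(f(a)-f(b))$ satisfies $|z|\le rw|a-b|\le1$. Hence $e^z\le1+z+z^2$. The claim follows from $\log(1+y)\le y$ and $w^2\le w$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $Y\subset K$ be a $1/T$-net of $K$ with $\log|Y|\le C\log T$. In round $t$ the learner selects a probability vector $w_t$ on $J$ and places mass $w_t(j)$ at $a_j$. Define
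\[
S_{t,j}(b)\coloneqq\sum_{s\le t}w_s(j)\big(f_s(a_j)-f_s(b)\big),\qquad V_{t,j}\coloneqq\frac1{r_j}\log\Big(\frac1{|Y|}\sum_{b\in Y}e^{r_jS_{t,j}(b)}\Big).
\]
Let $\pi_{t,j}$ be the distribution on $Y$ proportional to $e^{r_jS_{t-1,j}}$, and set
\[
\Phi_t(j,f)\coloneqq\E_{b\sim\pi_{t,j}}\big[f(a_j)-f(b)+r_j|a_j-b|^2\big]\in[-1,2].
\]
We have $V_{0,j}=0$, and Lemma~\ref{lem:expansion} gives $V_{t,j}-V_{t-1,j}\le w_t(j)\Phi_t(j,f_t)$. Treating different indices $j$ with the same point $a_j$ separately can only increase the regret. Rounding the discriminators to $Y$ costs at most $1$ in total. Since $\max_YS_{T,j}\le V_{T,j}+r_j^{-1}\log|Y|$, we obtain
\begin{equation}\label{eq:pathwise}
\Reg_T\le1+\log|Y|\sum_{j\in J}\frac1{r_j}+\sum_{t=1}^T\sum_{j\in J}w_t(j)\Phi_t(j,f_t).
\end{equation}

The map $f\mapsto\Phi_t(\cdot,f)\in\R^J$ is affine, so the image of $\mathcal F$ is convex. By \eqref{eq:net} this image is disjoint from the open orthant $(\varepsilon,\infty)^J$. A separating hyperplane has a nonzero normal with nonnegative entries. Normalizing it yields a probability vector $p_t$, depending only on the past, with
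\[
\sum_{j\in J}p_t(j)\Phi_t(j,f)\le\varepsilon\qquad\text{for all }f\in\mathcal F.
\]
The choice $w_t=p_t$ proves the first claim. For the second, draw $j_t\sim p_t$ and let $w_t$ be the indicator of $j_t$. Given the past and $f_t$, the variable $\Phi_t(j_t,f_t)$ has mean at most $\varepsilon$ and lies in an interval of length $3$. Taking expectations in \eqref{eq:pathwise}, or applying the Azuma--Hoeffding inequality, completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
Let $Z\subset H$ be an $h$-net of $\{z\in H\colon\dist(z,K\cap H)\le1\}$ with at most $Ch^{-k}$ points. Let $\Pi$ be the nearest-point projection onto $K\cap H$, which is $1$-Lipschitz, and put $P=\Pi(Z)$. Let $p$ minimize $f$ on $K\cap H$.

For $\beta=1$ take $z\in Z$ with $|z-p|\le h$. Then $f(\Pi z)\le f(p)+h$.

For $\beta>1$ let $y$ be the component of $\nabla f(p)$ parallel to $H$. Then $|y|\le1$, and first-order optimality gives $\Pi(p-y)=p$. Choose $z=p-y+e\in Z$ with $|e|\le h$ and set $p'=\Pi z$, so that $|p'-p|\le h$. The variational inequality for the projection reads
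\[
0\ge\langle z-p',p-p'\rangle=|p-p'|^2+\langle y,p'-p\rangle+\langle e,p-p'\rangle.
\]
Therefore $\langle\nabla f(p),p'-p\rangle=\langle y,p'-p\rangle\le h^2$. The H\"older continuity of the gradient gives $f(p')\le f(p)+h^2+h^\beta\le f(p)+2h^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
For every $\lambda\in\{1,\frac12,\frac14,\dots\}$ with $\lambda>\varepsilon/4$, consider the hyperplanes on which one coordinate equals an integer multiple of $\lambda/\sqrt d$. At most $C/\lambda$ of them meet $K$. For each of these we include the points from Lemma~\ref{lem:slice}, all with weight $r=\varepsilon/(4\lambda)<1$. Each scale contributes at most $Ch^{-(d-1)}/\varepsilon$ to $\sum_j1/r_j$, and there are at most $\log_2(8/\varepsilon)$ scales.

To verify \eqref{eq:net}, let $a^*$ minimize $f\in\mathcal C^\beta(K)$. Put $G=f-f(a^*)$ and $S=\{b\in K\colon G(b)\le\varepsilon\}$. Since $f$ is $1$-Lipschitz and $\diam K=1$, the compact convex set $S$ has diameter at least $\varepsilon/2$. Hence one of our scales satisfies $\lambda\le\diam S<2\lambda$. Some coordinate ranges over an interval of length at least $\lambda/\sqrt d$ on $S$, so $S$ meets a hyperplane of this scale. By Lemma~\ref{lem:slice} there is an index $j$ with $r_j=\varepsilon/(4\lambda)$ and $G(a_j)\le3\varepsilon$.

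If $G(b)>\varepsilon$, convexity gives $a^*+\frac\varepsilon{G(b)}(b-a^*)\in S$. Consequently,
\[
|b-a^*|\le2\lambda\big(1+G(b)/\varepsilon\big)\qquad\text{for all }b\in K.
\]
Applying this to $b$ and to $a_j$, and using $|a_j-b|\le1$, we find
\[
r_j|a_j-b|^2\le\frac\varepsilon{4\lambda}\big(|a_j-a^*|+|b-a^*|\big)\le\frac{5\varepsilon+G(b)}2.
\]
Thus $f(a_j)-f(b)+r_j|a_j-b|^2\le3\varepsilon-G(b)+(5\varepsilon+G(b))/2\le6\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:upper}]
Take $h=(T^{-1}\log^2T)^{1/(m+2\beta)}\le1$. Then $\varepsilon\ge T^{-1/2}$, so $\log(8/\varepsilon)\le C\log T$. Theorems~\ref{thm:oracle} and~\ref{thm:net} bound the regret by $C(h^\beta T+h^{-m-\beta}\log^2T)=2Ch^\beta T$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:lower}}

Let $\mathcal G_t$ be generated by the learner's private randomness, all coins and $\xi_1,\dots,\xi_t$. Then $w_t(a)$ is $\mathcal G_{t-1}$-measurable and $\xi_t$ is independent of $\mathcal G_{t-1}$. In particular, each $M_t(a)$ is a martingale.

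\begin{proof}[Proof of Lemma~\ref{lem:loss}]
On $K$ we have $h\le\rho\le\bar\rho\coloneqq\sqrt m(D+1)+1$, and $\bar\rho^{\,\eta}\le2$ for large $L$. Write $g_q=\rho/h+\psi(\rho^\eta,v)$ with $\psi(u,v)=(v-u)^2/2-(D+2)u$. On $[0,2]\times[-D,D]$ the function $\psi$ is convex and $\partial_u\psi\in[-2D-2,0]$. Regarding $g_q$ as a function of $(\rho,v)\in[h,\bar\rho]\times[-D,D]$, we get
\[
\kappa\coloneqq h\,\partial_\rho g_q=1+\frac{\eta uh}\rho\,\partial_u\psi\in\big[1-4(D+1)\eta,\,1\big]\subset[\tfrac12,1].
\]
Together with $\nabla_x\rho=(x-q)/\rho$ this proves (i).

In the variable $y=(x-q)/h$, the function $\sigma=\rho/h=\sqrt{1+|y|^2}\ge1$ has gradient and Hessian of norm at most $1$. Moreover, $u=h^\eta\sigma^\eta$ has derivatives $\eta u/\sigma$ and $\eta(\eta-1)u/\sigma^2$ with respect to $\sigma$, both bounded by $2$ in absolute value. Hence the first and second derivatives of $g_q$ with respect to $(y,v)$ are bounded by a constant. Taylor's formula gives (ii).

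Since $\rho\mapsto\rho^\eta$ is concave and $\psi$ is convex and nonincreasing in $u$, the function $g_q$ is convex in $(\rho,v)$. It is also nondecreasing in $\rho$, and $\rho$ is convex in $x$. Thus $g_q$ is convex in $(x,v)$. In the original variables, the gradient of $\varepsilon g_q$ is bounded by $Ch^{\beta-1}\le C$ and its Hessian by $Ch^{\beta-2}$. Therefore
\[
|\nabla(\varepsilon g_q)(a)-\nabla(\varepsilon g_q)(b)|\le C\min\big(h^{\beta-1},\,h^{\beta-2}|a-b|\big)\le C|a-b|^{\beta-1}.
\]
Adding the linear function $\pm v$ and multiplying by a small constant $c_0$ proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Fix $a=(x,v)\in A^\circ$, omit it from the notation, and write $S=\E\sum_tw_tu_t$.

\textbf{Step 1} (Decomposition around $x$). Call a dyadic cube $Q$ \textit{remote} if $\dist(x,Q)\ge2\sqrt m\,\ell_Q$, and let $\mathcal Q$ be the family of maximal remote cubes. The cube $[0,1]^m$ is not remote because $x\in[-1,2]^m$. So every $Q\in\mathcal Q$ has a parent that is not remote, and $Q$ lies within distance $6\sqrt m\,\ell_Q$ of $x$. It follows that
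\begin{equation}\label{eq:count}
|\mathcal Q|\le(12\sqrt m)^mL.
\end{equation}
For large $L$ we have $(7\sqrt m)^\eta\le2$. Thus $u_t\le2\ell_Q^\eta$ whenever $q_t\in Q\in\mathcal Q$. If $q_t$ lies in no cube of $\mathcal Q$, its leaf is not remote, so $|x-q_t|\le3\sqrt m\,h$ and $u_t\le2h^\eta$. With $\mathcal Q^*\coloneqq\{Q\in\mathcal Q\colon4\ell_Q^\eta>v\}$ we obtain
\begin{equation}\label{eq:split}
S\le\Big(2h^\eta+\frac{v_+}2\Big)W+\sum_{Q\in\mathcal Q^*}2\ell_Q^\eta\,\E\sum_{t\colon q_t\in Q}w_t.
\end{equation}

\textbf{Step 2} (No cancellation within a remote cube). Let $Q\in\mathcal Q$ and $e_Q=(c_Q-x)/|c_Q-x|$. For $q\in Q$ we have $|q-c_Q|\le|c_Q-x|/4$ and $|q-x|\ge2h$. Hence $\langle e_Q,q-x\rangle\ge\frac35|q-x|$ and $|q-x|\ge\frac2{\sqrt5}\rho$. Lemma~\ref{lem:loss}(i) gives
\[
\langle e_Q,-h\nabla_xg_q(a)\rangle\ge\frac12\cdot\frac35\cdot\frac2{\sqrt5}\ge\frac14.
\]
Summing over the rounds of $Q$ yields
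\begin{equation}\label{eq:mass}
\sum_{t\colon q_t\in Q}w_t\le4\big(|\tau_{t_Q^-}|+|\tau_{t_Q^+}|\big).
\end{equation}

\textbf{Step 3} (Effect of a coin). Fix $Q\in\mathcal Q^*$ and $t\in\{t_Q^-,t_Q^+\}$. Let $\Omega$ be the event that the corresponding coin shows heads. On $\Omega$, every round $s>t$ with $I_s=1$ satisfies $|q_s-x|\ge(\Lambda-6\sqrt m)\ell_Q\ge\Lambda\ell_Q/2$. Since $\Lambda^\eta=L^2$ and $v<4\ell_Q^\eta$, these rounds have
\[
u_s-v\ge\Big(\frac{L^2}2-4\Big)\ell_Q^\eta\ge R\coloneqq\frac{L^2}4\ell_Q^\eta.
\]
Choose a unit vector $e$ with $\langle e,\tau_t\rangle=|\tau_t|$. Because $|\tau_s-\tau_{s-1}|\le w_s$, we have on $\Omega$
\[
\nu_t+R|\tau_t|\le\nu_{T_0}+R\langle e,\tau_{T_0}\rangle+\frac{M_{T_0}-M_t}\varepsilon\le L^2\big(|\nu_{T_0}|+|\tau_{T_0}|\big)+\frac{M_{T_0}-M_t}\varepsilon.
\]
Multiply by $\mathbf 1_\Omega$ and take expectations. The martingale term vanishes because $\Omega\in\mathcal G_0$. The pair $(\nu_t,\tau_t)$ is a function of the learner's randomness, of $\xi_1,\dots,\xi_t$ and of $I_1,\dots,I_t$. These indicators involve only coins attached to times strictly before $t$, so the pair is independent of $\Omega$. We conclude that $\delta\,\E[\nu_t+R|\tau_t|]\le L^2\Delta$. As $\E[\nu_t]\ge-v_+W$, this means
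\begin{equation}\label{eq:tau}
\frac{L^2}4\,\ell_Q^\eta\,\E|\tau_t|\le\frac{L^2\Delta}\delta+v_+W.
\end{equation}

\textbf{Step 4} (Conclusion). By \eqref{eq:mass} and \eqref{eq:tau}, each summand in \eqref{eq:split} is at most $64L^{-2}(L^2\Delta/\delta+v_+W)$. By \eqref{eq:count} we have $64L^{-2}|\mathcal Q|\le1/4$ for large $L$. Therefore
\[
S\le2h^\eta W+\frac34v_+W+\frac{L^2\Delta}{4\delta}.
\]
Finally, $vW=S-\E[\nu_{T_0}]$ implies $v_+W\le S+\Delta$. Rearranging gives $S\le8h^\eta W+3\Delta+L^2\Delta/\delta$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
For a leaf $Q$ let $M_t^Q$ be the sum of $M_t(a)$ over all $a=(x,v)\in A^\circ$ with $|x-c_Q|\le\Lambda h$. Each action occurs in at most $\Gamma$ of these sums. The increment of $M^Q$ during the rounds of $Q$ is
\[
X_Q\coloneqq M^Q_{t_Q^+}-M^Q_{t_Q^-}=\sum_{t\colon q_t\in Q}\omega_t\xi_t.
\]
Since $|M^Q|$ is a submartingale, $\E|X_Q|\le2\E|M^Q_{T_0}|$.

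Put $\sigma_Q^2=\E[X_Q^2]/n$. The average of $\sigma_Q^2$ over all leaves equals $T_0^{-1}\sum_t\E[\omega_t^2]$, which is at least $1/16$ by the assumption and Jensen's inequality. Hence the average of $\sigma_Q^3$ is at least $1/64$.

The weights $\omega_t\in[0,1]$ are predictable. Adding the $k$-th term of $X_Q$ therefore increases the fourth moment by at most $6(k-1)+1$, and $\E[X_Q^4]\le3n^2$. H\"older's inequality gives
\[
\E|X_Q|\ge\frac{\E[X_Q^2]^{3/2}}{\sqrt{3n^2}}=\sigma_Q^3\sqrt{n/3}.
\]
Summing over the $T_0/n$ leaves and using $\sqrt n\le(1000\,\Gamma\varepsilon)^{-1}$, we arrive at
\[
\sum_{a\in A^\circ}\E|M_{T_0}(a)|\ge\frac1{2\Gamma}\sum_Q\E|X_Q|\ge\frac{T_0}{128\sqrt3\,\Gamma\sqrt n}\ge\frac{1000}{222}\,\varepsilon T_0>4\varepsilon T_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Round all actions to a fixed finite $1/T_0$-net $A$ of $K$. A swap of the rounded actions induces a swap of the original ones: move an action to the same point of $B_\gamma$ if its rounding is moved, and keep it otherwise. The losses are $1$-Lipschitz, so the gains differ by at most $1$. It thus suffices to prove $\E[\Reg^\gamma_{T_0}]\ge c_0\gamma^2\varepsilon T_0$ for learners supported in $A$. Every action contributes a nonnegative amount to $\Reg^\gamma_{T_0}$.

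\textbf{Step 1} (Outer actions). For each $a=(x,v)\in A\setminus A^\circ$ there is a $b\in B_\gamma$ with $g_q(a)-g_q(b)\ge1/4$ for all $q\in[0,1]^m$.
\begin{itemize}
\item If $x\in[-1,2]^m$ and $v>3$, take $b=(x,v')$ with $v'\in[2,\frac52]\cap\frac\gamma2\mathbb Z$. The gain is $(v-v')(v+v'-2u)/2\ge1/4$.
\item If $x\in[-1,2]^m$ and $v<-1$, take $b=(x,0)$. The gain is $(v^2-2uv)/2\ge1/2$.
\item If $x\notin[-1,2]^m$, take $b=(x',0)$, where $x'$ is the projection of $x$ onto $[0,1]^m$. Then $|x-q|^2\ge|x'-q|^2+1$, so $\rho/h$ decreases by at least $1/(2\bar\rho h)$. The other terms of $g_q$ are bounded, and the gain exceeds $1$ for large $L$.
\end{itemize}
These swaps are deterministic, so the noise does not contribute to their expected gain. If $\sum_{a\in A\setminus A^\circ}W(a)\ge T_0/8$, the expected regret is at least $c_0\varepsilon T_0/32\ge c_0\gamma^2\varepsilon T_0$ and we are done. In view of \eqref{eq:active} we may therefore assume
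\begin{equation}\label{eq:inner}
\sum_{a\in A^\circ}W(a)\ge\frac38T_0.
\end{equation}

\textbf{Step 2} (The summed gradients are large). We claim that
\begin{equation}\label{eq:gradient}
\sum_{a\in A^\circ}\Delta(a)\ge\frac{\delta h^\eta}{L^2}T_0=4C_1\gamma T_0.
\end{equation}
Suppose not. Lemma~\ref{lem:close} then gives $\sum_{a\in A^\circ}\E\sum_tw_t(a)u_t(a)\le12h^\eta T_0$. If $|x-q_t|>\Lambda h$, then $u_t(a)\ge L^2h^\eta$. The expected total weight of such pairs $(t,a)$ is thus at most $12T_0/L^2\le T_0/8$. By \eqref{eq:inner}, the assumption of Lemma~\ref{lem:noise} holds.

On the other hand, inner actions satisfy $|u_t(a)-v|\le3$. The definition of $\nu$ yields
\[
\sum_{a\in A^\circ}\E|M_{T_0}(a)|\le\varepsilon\sum_{a\in A^\circ}\big(\Delta(a)+3W(a)\big)\le4\varepsilon T_0.
\]
This contradicts Lemma~\ref{lem:noise} and proves \eqref{eq:gradient}.

\textbf{Step 3} (Shrinking the discriminator). For $a=(x,v)\in A^\circ$ choose $\theta$ with $|\theta|=\gamma$ and $\langle\theta,\tau_{T_0}(a)\rangle=\gamma|\tau_{T_0}(a)|$. Choose $s$ with $|s|\in[\gamma/2,\gamma]$, $s\,\nu_{T_0}(a)\ge0$ and $v+s\in\frac\gamma2\mathbb Z$. Then $b=(x+h\theta,v+s)\in B_\gamma$, and Lemma~\ref{lem:loss}(ii) gives
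\[
\sum_{t\le T_0}\mu_t(a)\big(f_t(a)-f_t(b)\big)\ge c_0\varepsilon\Big(\frac\gamma2\big(|\tau_{T_0}(a)|+|\nu_{T_0}(a)|\big)-C_1\gamma^2\sum_{t\le T_0}w_t(a)\Big).
\]
We sum over $A^\circ$, take expectations and insert \eqref{eq:gradient}. Since $C_1\ge1$,
\[
\E[\Reg^\gamma_{T_0}]\ge c_0\varepsilon\big(2C_1\gamma^2-C_1\gamma^2\big)T_0\ge c_0\gamma^2\varepsilon T_0.\qedhere
\]
\end{proof}

\subsection{Proof for Section~\ref{sec:nonconvex}}

\begin{proof}[Proof of Lemma~\ref{lem:fold}]
Fix a smooth nondecreasing function $\chi\colon\R\to\R$ with $\chi=0$ on $[0,\frac12]$ and $\chi(s+1)=\chi(s)+1$. With $s=2z_1/\gamma$ define
\[
\Psi(z)\coloneqq\Big(\tfrac12+\tfrac52\sin(4\pi s),\ z_2,\dots,z_d,\ \tfrac\gamma2\chi(s)\Big).
\]
The last coordinate differs from $z_1$ by at most $\gamma/2$. Hence $\Psi(K)\subset[-D,D]^{d+1}$ for some $D$ that does not depend on $\gamma$.

Let $v\in[-2,4]\cap\frac\gamma2\mathbb Z$. As $z_1$ ranges over $[v,v+\gamma/4]$, the last coordinate of $\Psi$ equals $v$ and the first one covers $[-2,3]$. Thus $B_\gamma\subset\Psi(K)$.

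The first and second derivatives of $\Psi$ are bounded by $C/\gamma$ and $C/\gamma^2$. So $f\circ\Psi$ is $C/\gamma$-Lipschitz. For $\beta>1$ the chain rule and the boundedness of $K$ give
\[
|\nabla(f\circ\Psi)(z)-\nabla(f\circ\Psi)(z')|\le\frac C{\gamma^2}|z-z'|+\frac C\gamma\Big(\frac{|z-z'|}\gamma\Big)^{\beta-1}\le\frac C{\gamma^2}|z-z'|^{\beta-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textbf{Upper bounds.} We may assume $\diam K=1$. The convex case is Corollary~\ref{cor:upper}. For $\mathcal H^\beta(K)$, take the points of Lemma~\ref{lem:slice} with $H=\R^d$ and give each of them the weight $r=h^\beta$. They form a penalized $3h^\beta$-net with $\sum_j1/r_j\le Ch^{-d-\beta}$. Theorem~\ref{thm:oracle} with $h=T^{-1/(d+2\beta)}$ gives the claim.

\textbf{Lower bounds.} Take $f_t(a)=\xi_t\langle e,a\rangle$ for a fixed unit vector $e$ and independent uniform signs $\xi_t$. The learner's expected loss is zero, and constant swap functions show that $\mathsf R_T(\mathcal F)\ge c\,\E|\sum_t\xi_t|\ge c\sqrt T$. This settles the case $m=0$ and, after adjusting $c$, every bounded range of $T$.

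Now let $m\ge1$ and let $T$ be large. Choose the largest integer $L$ with $2^{(m+2\beta)L}\le T$. Then $T_0\le T$, and we set $f_t=0$ for $t>T_0$. By \eqref{eq:parameters},
\begin{equation}\label{eq:final}
\gamma^4\varepsilon T_0\ge2^{(m+\beta)L}e^{-C\sqrt L\log L}\ge c\,e^{-C\sqrt{\log T}\,\log\log T}\;T^{\frac{m+\beta}{m+2\beta}}.
\end{equation}
For $\mathcal C^\beta(K)$ the claim follows from Theorem~\ref{thm:lower} with $m=d-1$.

For $\mathcal H^\beta(K)$ assume $[-3,5]^d\subset K$ and take $D$ from Lemma~\ref{lem:fold}. Construct the losses \eqref{eq:adversary} on $[-D,D]^{d+1}$ with $m=d$, and play $c\gamma^2f_t\circ\Psi$ on $K$. The images of the measures $\mu_t$ under $\Psi$ define a learner on $[-D,D]^{d+1}$. Each swap admitted in its regret $\Reg^\gamma_{T_0}$ lifts to $K$: keep $z$ if $\Psi(z)$ is kept, and otherwise move $z$ to a preimage of the new point in $B_\gamma$. By Theorem~\ref{thm:lower}, the expected swap regret on $K$ is at least $c\gamma^2(c_0\gamma^2\varepsilon T_0-1)$. Together with \eqref{eq:final} this completes the proof.
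\end{proof}

\begin{thebibliography}{99}

\bibitem[Anagnostides et~al.(2026)]{Anagnostides}
I.~Anagnostides, G.~Farina, M.~Fishelson, H.~Luo and J.~Schneider. Swap regret minimization through response-based approachability. arXiv:2602.06264, 2026.

\bibitem[Blackwell(1956)]{Blackwell}
D.~Blackwell. An analog of the minimax theorem for vector payoffs. \textit{Pacific Journal of Mathematics}, 6:1--8, 1956.

\bibitem[Blum and Mansour(2007)]{BlumMansour}
A.~Blum and Y.~Mansour. From external to internal regret. \textit{Journal of Machine Learning Research}, 8:1307--1324, 2007.

\bibitem[Bronshtein and Ivanov(1975)]{BronshteinIvanov}
E.~M. Bronshtein and L.~D. Ivanov. The approximation of convex sets by polyhedra. \textit{Siberian Mathematical Journal}, 16:852--853, 1975.

\bibitem[Cesa-Bianchi et~al.(2007)]{CMS}
N.~Cesa-Bianchi, Y.~Mansour and G.~Stoltz. Improved second-order bounds for prediction with expert advice. \textit{Machine Learning}, 66:321--352, 2007.

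\bibitem[Collina et~al.(2026)]{Collina}
N.~Collina, J.~Lu, G.~Noarov and A.~Roth. Optimal lower bounds for online multicalibration. arXiv:2601.05245, 2026.

\bibitem[Dagan et~al.(2024)]{DDFG}
Y.~Dagan, C.~Daskalakis, M.~Fishelson and N.~Golowich. From external to swap regret 2.0: An efficient reduction for large action spaces. In \textit{STOC}, 2024.

\bibitem[Dudley(1974)]{Dudley}
R.~M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. \textit{Journal of Approximation Theory}, 10:227--236, 1974.

\bibitem[Fishelson et~al.(2025a)]{FullSwap}
M.~Fishelson, R.~Kleinberg, P.~Okoroafor, R.~Paes Leme, J.~Schneider and Y.~Teng. Full swap regret and discretized calibration. In \textit{ALT}, 2025. arXiv:2502.09332.

\bibitem[Fishelson et~al.(2025b)]{FGMS}
M.~Fishelson, N.~Golowich, M.~Mohri and J.~Schneider. High-dimensional calibration from swap regret. arXiv:2505.21460, 2025.

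\bibitem[Fishelson and Mohri(2026)]{FishelsonMohri}
M.~Fishelson and M.~Mohri. High-dimensional online calibration from harmonic weights. arXiv:2610.07740, 2026.

\bibitem[Foster and Vohra(1997)]{FosterVohra}
D.~P. Foster and R.~V. Vohra. Calibrated learning and correlated equilibrium. \textit{Games and Economic Behavior}, 21:40--55, 1997.

\bibitem[Hu et~al.(2026)]{HSW}
L.~Hu, J.~Schneider and Y.~Wu. Near-optimal swap regret minimization for convex losses. arXiv:2602.08862, 2026.

\bibitem[Ito(2020)]{Ito}
S.~Ito. A tight lower bound and efficient reduction for swap regret. In \textit{NeurIPS}, 2020.

\bibitem[Kunkel and Trabs(2024)]{KT}
L.~Kunkel and M.~Trabs. A Wasserstein perspective of Vanilla GANs. arXiv:2403.15312, 2024.

\bibitem[Peng(2025)]{Peng}
B.~Peng. High dimensional online calibration in polynomial time. In \textit{FOCS}, 2025. arXiv:2504.09096.

\bibitem[Peng and Rubinstein(2024)]{PengRubinstein}
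B.~Peng and A.~Rubinstein. Fast swap regret minimization and applications to approximate correlated equilibria. In \textit{STOC}, 2024.

\bibitem[Qiao and Valiant(2021)]{QiaoValiant}
M.~Qiao and G.~Valiant. Stronger calibration lower bounds via sidestepping. In \textit{STOC}, 2021.

\bibitem[Stoltz and Lugosi(2007)]{StoltzLugosi}
G.~Stoltz and G.~Lugosi. Learning correlated equilibria in games with compact sets of strategies. \textit{Games and Economic Behavior}, 59:187--208, 2007.

\bibitem[Zinkevich(2003)]{Zinkevich}
M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \textit{ICML}, 2003.

\end{thebibliography}
\end{document}
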